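# Groupoid models for Boutet de Monvel's algebra: a twisted model and two obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aastrup, Melo, Monthubert and Schrohe identified the C\*-algebra $\mathcal G$ of singular Green operators with a proper ideal in the C\*-algebra of a Lie groupoid. They asked whether Boutet de Monvel's algebra is the pseudodifferential algebra of a Lie groupoid. We show that $\mathcal G$ is the whole C\*-algebra of a Lie groupoid twisted by a smooth cocycle. We then show that it is not even Morita equivalent to the C\*-algebra of an untwisted Lie groupoid, so their question has a negative answer. Finally, Boutet de Monvel's algebra itself is not a reduced twisted groupoid C\*-algebra. This answers a question of Buss, Garcia and Pacheco.

## 1. Introduction

Let $X$ be a compact manifold of dimension at least 2, with boundary $Y\neq\emptyset$. Let $\mathcal A\subset\mathcal L(L^2(X))$ be the norm closure of the Boutet de Monvel operators of order and class zero. The closure $\mathcal G$ of the singular Green operators is the kernel of the principal symbol on $\mathcal A$ [MNS]. We write $\mathcal K$ for the compact operators.

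For a Lie groupoid $\Gamma$ with compact unit space and algebroid $\mathfrak A$, the C\*-algebra of order zero pseudodifferential operators is an extension
$$0\to C_r^*(\Gamma)\to\Psi^*(\Gamma)\to C(S^*\mathfrak A)\to0 .$$

### Previously known results

Aastrup, Melo, Monthubert and Schrohe [AMMS] proved that $\mathcal G\cong\Psi^*(Y\times Y)\otimes\mathcal K$. Their main theorem identifies this algebra with an ideal of $C^*({}^{ad}(Y\times Y)\rtimes\mathbb R_+^*)$. That ideal is proper and essential, so it is not a direct summand. They left open whether $\mathcal A$, with its principal symbol, is the pseudodifferential algebra of a Lie groupoid $G$. This would force $\mathcal G\cong C^*(G)$.

Debord and Skandalis [DS1] made the identification explicit and extended it to every Lie groupoid: $\Psi^*(\Gamma)\otimes\mathcal K$ is an ideal in the C\*-algebra of the gauge adiabatic groupoid of $\Gamma$. Ewert [E] proved an analogue for filtered manifolds. These ideals are again proper. A groupoid calculus similar to Boutet de Monvel's is constructed in [DS2].

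On the side of obstructions, Buss and Sims [BS] showed that untwisted groupoid C\*-algebras are isomorphic to their opposites. Buss, Garcia and Pacheco [BGP1, BGP2] showed that $B(H)$ has no twisted groupoid model. They asked whether a *separable* example exists [BGP1, §6, Question 5]. I know of no earlier such example.

### New results

**Theorem A.** *Let $\Gamma$ be a Hausdorff Lie groupoid over a closed manifold, with algebroid of positive rank. There are a Hausdorff Lie groupoid $G$ over a compact manifold with boundary and a smooth 2-cocycle $\sigma:G^{(2)}\to\mathbb T$ such that*
$$\Psi^*(\Gamma)\otimes\mathcal K\cong C_r^*(G,\sigma).$$
*Consequently $\Psi^*(\Gamma)\otimes\mathcal K$ is a direct summand of the reduced C\*-algebra of the Lie groupoid $G\times_\sigma\mathbb T$. For $\Gamma=Y\times Y$ we obtain*
$$\mathcal G\cong C^*_r(G,\sigma)=C^*(G,\sigma).$$

This strengthens the ideal realizations of [AMMS] and [DS1]. The next theorem shows that, for $\mathcal G$, the twist cannot be removed.

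**Theorem B.** *Let $A$ be a type I C\*-algebra whose spectrum is quasi-compact and has exactly one non-closed point, which is dense. Then $A$ is not Morita equivalent to $C^*(G)$ or $C_r^*(G)$ for any Lie groupoid $G$, Hausdorff or not.*

The spectrum of $\mathcal G$ consists of one dense point and the compact space $S^*Y$ of closed points. So Theorem B answers the question of [AMMS].

**Corollary.** *There is no isomorphism from $\mathcal A$ onto the full or reduced order zero pseudodifferential C\*-algebra of a Lie groupoid that matches the kernels of the principal symbol maps.*

Finally, the twisted realization of $\mathcal G$ has no analogue for $\mathcal A$.

**Theorem C.** *The separable type I algebra $\mathcal A$ is not isomorphic to $C_r^*(G,\Sigma)$ for any twist $\Sigma$ over any locally compact Hausdorff groupoid $G$ with Haar system.*

This answers the question of [BGP1]. By Renault's theorem [R], it also shows that $\mathcal A$ has no Cartan subalgebra.

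**Conventions.** Lie groupoids are second countable and of pure dimension, with Hausdorff unit space. Corners are allowed as in [NWX], so the fibres of the source $s$ and target $t$ have no boundary. We write $G_x=s^{-1}(x)$ and $G^x=t^{-1}(x)$. If $G$ is not Hausdorff, $C_c(G)$ is the span of the spaces $C_c(V)$, with $V\subset G$ open and Hausdorff. Standard facts on type I algebras are in [D]. The three proofs are independent.

## 2. Proof of Theorem A

We compactify phase space at the scale $|\xi|^{1/2}$ and use a version of the Córdoba–Fefferman wave packet transform [CF]. The groupoid is a variant of Melrose's scattering groupoid and of the blow-ups in [DS2]. Heisenberg groups are used in a related way for Toeplitz operators in [CLM].

### 2.1. The groupoid

In this section $Y$ denotes the unit space of $\Gamma$. Let $\mathfrak A_y=T_y\Gamma^y$, of dimension $m\ge1$.

A Euclidean structure on $\mathfrak A$ gives left-invariant metrics on the fibres $\Gamma^y$. These give an exponential map and a Haar system $d\gamma$, which we transport to $\Gamma_y$ by inversion. For $\gamma=\exp U$ we have $d\gamma=j(U)\,dU$ with $j(0)=1$. Let $|\gamma|$ be the distance from $\gamma$ to $t(\gamma)$. Then $|\gamma^{-1}|=|\gamma|$ and $|\alpha\beta|\le|\alpha|+|\beta|$.

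Fix a small $\varepsilon_0>0$ and a smooth map $\ell:\Gamma\to\mathfrak A$ with $\ell(\gamma)\in\mathfrak A_{t(\gamma)}$ and $\ell=\exp^{-1}$ on $\{|\gamma|<\varepsilon_0\}$. On this set let
$$P_\gamma:\mathfrak A_{s(\gamma)}\to\mathfrak A_{t(\gamma)}$$
be the differential of $\beta\mapsto\ell(\gamma\beta)$ at the unit. It is the identity when $\gamma$ is a unit, so we may assume it is uniformly invertible. Taylor's formula gives
$$R(\alpha,\beta):=\ell(\alpha\beta)-\ell(\alpha)-P_\alpha\ell(\beta)=O(|\alpha||\beta|^2),\qquad P_{\alpha\beta}-P_\alpha P_\beta=O(|\alpha||\beta|).\tag{1}$$
More precisely, the remainders are sums of monomials of the indicated degrees in $\ell(\alpha),\ell(\beta)$, with smooth coefficients.

Put $W=\mathfrak A^*$ and $r(\xi)=(1+|\xi|^2)^{1/4}$. The map $\xi\mapsto(r^{-2}\xi,r^{-1})$ identifies $W$ with the interior of the compact manifold
$$M=\{(\eta,\rho)\in\mathfrak A^*\times[0,\infty):|\eta|^2+\rho^4=1\},\qquad\partial M=S^*\mathfrak A .$$
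Let $G_W=W\times_Y\Gamma\times_YW$ be the pull-back groupoid, with Haar system $d\gamma\,d\xi'$. For an arrow $(\xi,\gamma,\xi')$ write $r=r(\xi)$, $r'=r(\xi')$ and $\tau=r'/r$. Let
$$\mathcal N=\{(w,u,v)\in M\times_Y(\mathfrak A\oplus\mathfrak A^*):\rho(w)|u|<\varepsilon_0\}.$$
Identify the interior of $\mathcal N$ with $\{|\gamma|<\varepsilon_0\}\subset G_W$ by
$$w=\xi,\qquad\gamma=\exp(u/r),\qquad\xi'=P_\gamma^T(\xi-rv).\tag{2}$$
Gluing gives a manifold $\mathsf G=G_W\sqcup E$ with boundary $E=\partial M\times_Y(\mathfrak A\oplus\mathfrak A^*)$. It is Hausdorff, because two points with the same target $w$ lie both in $G_W$ or both in $\mathcal N$.

On $G_W$ define
$$c(\xi,\gamma,\xi')=\langle\xi,\ell(\gamma)\rangle,\qquad\delta c(g_1,g_2)=c(g_1)+c(g_2)-c(g_1g_2).$$

**Lemma 2.1.** *The groupoid structure, the Haar system and $\delta c$ extend smoothly from $G_W$ to $\mathsf G\rightrightarrows M$. On $E$ the product is fibrewise addition, the Haar measure is $du\,dv$, and $\delta c=-\langle v_1,u_2\rangle$.*

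*Proof.* On $\mathcal N$ we have $\tau^4=\rho^4+|P_\gamma^T(\eta-\rho v)|^2$. Thus $\tau$ is smooth, positive, and equal to 1 on $E$. The source map
$$s(w,u,v)=\big(\tau^{-2}P_\gamma^T(\eta-\rho v),\ \rho/\tau\big)$$
is therefore a smooth submersion, and $s=t$ on $E$.

For a composable pair near the boundary, we have $\ell(\gamma_1)=\rho u_1$ and $\ell(\gamma_2)=\rho\tau_1^{-1}u_2$. By (1) and (2),
$$\begin{aligned}u(g_1g_2)&=u_1+\tau_1^{-1}P_{\gamma_1}u_2+O(\rho),\\ v(g_1g_2)&=v_1+\tau_1(P_{\gamma_1}^T)^{-1}v_2+O(\rho),\\ \delta c(g_1,g_2)&=-\tau_1^{-1}\langle v_1,P_{\gamma_1}u_2\rangle-\langle\xi,R(\gamma_1,\gamma_2)\rangle .\end{aligned}$$
Here $O(\rho)$ means $\rho$ times a smooth function. The term $\langle\xi,R\rangle$ is also $O(\rho)$, since $\xi=\rho^{-2}\eta$. Taking $\beta=\alpha^{-1}$ in (1) shows likewise that inversion extends smoothly. Finally,
$$d\gamma\,d\xi'=j(\rho u)\,|\det P_\gamma|\,du\,dv .$$
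The groupoid axioms, the invariance of the measures and the cocycle identity extend by continuity. ∎

Put $\sigma=e^{i\delta c}$ and $A=C_r^*(\mathsf G,\sigma)$. On $G_W$, multiplication by $e^{ic}$ turns twisted convolution into ordinary convolution. So $J=C_r^*(G_W)$ is an ideal of $A$. Since $E$ is amenable, $A/J=C^*(E,\sigma)$.

Consider the $\sigma$-representations of the fibres of $E$ given by
$$(\mathsf U(u,v)h)(x)=e^{-i\langle v,x-u\rangle}h(x-u),\qquad h\in L^2(\mathfrak A_y).\tag{3}$$
By the Stone–von Neumann theorem, they identify $A/J$ with the sections of the bundle over $\partial M$ with fibres $\mathcal K(L^2(\mathfrak A_y))$.

The algebras $I=C_r^*(\Gamma)$ and $\Psi=\Psi^*(\Gamma)$ act faithfully on $\mathcal H=\bigoplus_yL^2(\Gamma_y)$. Since $W$ is dense and $\mathsf G$ is Hausdorff, $A$ acts faithfully on $\mathcal H'=\bigoplus_yL^2(W\times_Y\Gamma_y)$. There a function $k$ acts by convolution with $e^{ic}k$. Functions in $C(M)$ act as multipliers of $A$.

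### 2.2. Wave packets

Fix a sufficiently small $\varepsilon<\varepsilon_0/4$. Choose a real radial $\phi\in C_c^\infty(\mathbb R^m)$, supported in $|x|<\varepsilon$, with $\int\phi^2=1$. On $W\times_Y\Gamma$ define
$$T(\xi,\gamma)=(2\pi)^{-m/2}\,r^{m/2}\,e^{i\langle\xi,\ell(\gamma)\rangle}\,\phi(r\ell(\gamma))$$
for $|\gamma|<\varepsilon_0$, and $T(\xi,\gamma)=0$ otherwise. Set
$$(Th)(\xi,\gamma)=\int T(\xi,\alpha)\,h(\alpha^{-1}\gamma)\,d\alpha .$$

**Lemma 2.2.** *The operator $T:\mathcal H\to\mathcal H'$ is bounded and $TT^*\in A$. The image of $TT^*$ in $A/J$ is a field of rank one projections.*

*Proof.* The formal product $TT^*$ has kernel
$$\int_{\Gamma^{s(\gamma)}}T(\xi,\gamma\beta)\,\overline{T(\xi',\beta)}\,d\beta=:e^{ic(g)}k(g),\qquad g=(\xi,\gamma,\xi').$$
It is supported in $|\gamma|\le\varepsilon/r+\varepsilon/r'$, and $|k(g^{-1})|=|k(g)|$. Substitute $\beta=\exp(x/r')$ and put
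$$a=(P_\gamma^T\xi-\xi')/r'=\tau^{-1}P_\gamma^Tv .$$
Then
$$k(g)=(2\pi)^{-m}\tau^{-m/2}\int e^{i\langle a,x\rangle}\Big[e^{i\langle\xi,R(\gamma,\beta)\rangle}\,\phi(r\ell(\gamma\beta))\,\phi(x)\,j(x/r')\Big]dx .\tag{4}$$
By (1), $k$ extends continuously to $\mathsf G$, with
$$k|_E(u,v)=(2\pi)^{-m}\int e^{i\langle v,x\rangle}\phi(u+x)\phi(x)\,dx .$$
By Fourier inversion, (3) sends $k|_E$ to the projection onto $\mathbb C\phi$.

We now estimate $k$. Suppose $\tau\ge1$. Then $|\xi|\le r'^2$, and $R$ vanishes to second order in $\beta$. So the brackets in (4) form a bounded family in $C_c^\infty$ as functions of $x$. Hence $|k(g)|\le C_n(1+|a|)^{-n}$ for every $n$.

From $r'^2\le1+|\xi'|\le Cr^2+r'|a|$ we get $\tau\le C+|a|$. On the support of $k$ we have $|\gamma|\le2\varepsilon/r$, and therefore
$$|u(g)|\le2\varepsilon,\quad|u(g^{-1})|\le2\varepsilon\tau,\quad|v(g)|\le C\tau|a|,\quad|v(g^{-1})|\le|a|+C|\gamma||\xi|/r'\le|a|+C .$$
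With $\Lambda=1+|u|+|v|$, it follows that
$$|k(g)|\le C_n'\max\big(\Lambda(g),\Lambda(g^{-1})\big)^{-n}\quad\text{for every }n.$$
This bound is symmetric under inversion, so it also holds when $\tau\le1$.

Cutting off in $\Lambda$ now approximates $k$ by elements of $C_c(\mathsf G)$ in the $I$-norm (the supremum of the $L^1$-norms on source and target fibres). Thus $k\in A$. For compactly supported $h$ we have $\|T^*h\|^2=\langle kh,h\rangle$, so $T$ is bounded and $TT^*=k$. ∎

**Lemma 2.3.** *For $f\in C(M)$, the operator $T^*fT$ belongs to $\Psi$ and has principal symbol $f|_{\partial M}$.*

*Proof.* By density we may assume that $f$ is a classical symbol of order 0 on $W$. At $\gamma=\exp U\in\Gamma^y$, the kernel of $T^*fT$ is
$$\int_{\Gamma_y}\int_{\mathfrak A^*_{t(\beta)}}\overline{T(\xi,\beta)}\,f(\xi)\,T(\xi,\beta\gamma)\,d\xi\,d\beta .$$
This is an oscillatory integral, justified by cutting $f$ off at large $|\xi|$ and passing to the limit. It vanishes for $|\gamma|\ge2\varepsilon$.

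By Taylor's formula, $\ell(\beta\gamma)-\ell(\beta)=S(\beta,U)U$, where $S$ is smooth and equals the identity when $\beta$ is a unit. Since $\varepsilon$ is small, $S$ is invertible on the domain of integration. Substituting $\zeta=S^T\xi$, the kernel becomes $(2\pi)^{-m}\int e^{i\langle\zeta,U\rangle}b(U,\zeta)\,d\zeta$, where
$$b(U,\zeta)=\int_{\Gamma_y}f(\xi)\,r^m\,\phi(r\ell(\beta))\,\phi(r\ell(\beta\gamma))\,|\det S|^{-1}d\beta,\qquad\xi=(S^T)^{-1}\zeta,\quad r=r(\xi).$$
Write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. Here $r$ is comparable to $\langle\zeta\rangle^{1/2}$, and the integrand is supported in $|\beta|\le C\langle\zeta\rangle^{-1/2}$. Differentiating under the integral gives, uniformly in $y$,
$$|\partial_U^\mu\partial_\zeta^\nu b|\le C_{\mu\nu}\langle\zeta\rangle^{|\mu|/2-|\nu|}.$$

On the support of the integrand, $f(\xi)-f(\zeta)$, $r(\xi)/r(\zeta)-1$ and $|\det S|-1$ are $O(|\beta|)$. Since $\phi$ is radial and $\int\phi^2=1$, we get
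$$b(0,\zeta)-f(\zeta)=O(\langle\zeta\rangle^{-1/2}).$$
This difference is also a symbol of order 0. By interpolation of derivatives on dyadic annuli, it is a symbol of order $-1/4$.

Write $b(U,\zeta)=b(0,\zeta)+\sum_lU_lb_l(U,\zeta)$, where each $b_l$ has order $1/2$ in $\zeta$, uniformly in $(y,U)$. Integration by parts replaces $U_lb_l$ by $i\partial_{\zeta_l}b_l$, which has order $-1/2$.

Choose a cutoff $\chi$ supported in $|U|<3\varepsilon$ and equal to 1 on $|U|\le2\varepsilon$. Our kernel differs from the classical pseudodifferential kernel
$$(2\pi)^{-m}\chi(U)\int e^{i\langle\zeta,U\rangle}f(\zeta)\,d\zeta$$
by a compactly supported kernel whose amplitude has order $-1/4$ in $\zeta$, uniformly in $(y,U)$. By dyadic decomposition in $\zeta$, this remainder is a function, continuous for $U\ne0$ and bounded by $C|U|^{1/4-m}$. It is therefore an $I$-norm limit of elements of $C_c(\Gamma)$, and so lies in $C_r^*(\Gamma)$. ∎

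### 2.3. The Morita equivalence

Let $\mathcal E_0\subset\mathcal L(\mathcal H,\mathcal H')$ be the closure of the operators with kernels in $C_c(W\times_Y\Gamma)$. This is the usual $J$–$I$ imprimitivity bimodule of a pull-back groupoid.

Clearly $JT\subset\mathcal E_0$. We also have $TI\subset\mathcal E_0$. Indeed, for $h\in C_c^\infty(\Gamma)$ the kernel of $Th$ is
$$(2\pi r)^{-m/2}\int e^{i\langle\xi,x\rangle/r}\,\phi(x)\,h(\exp(x/r)^{-1}\gamma)\,j(x/r)\,dx .$$
It has compact support in $\gamma$. It decays rapidly in $\xi$, because $|\xi|/r\sim r$. Schur's test then puts it in $\mathcal E_0$. These two inclusions give $T^*\mathcal E_0\subset I$ and $\mathcal E_0T^*\subset J$.

Put $p=TT^*$. By Lemma 2.3, $T^*T\in1+I$, so $pT-T\in\mathcal E_0$. Given $a\in A$, Lemma 2.2 provides $f\in C(M)$ with $pap-pfp\in J$. Modulo $I$,
$$T^*aT\equiv T^*papT\equiv T^*pfpT\equiv T^*fT .$$
Hence $T^*AT\subset\Psi$. Conversely, by Lemma 2.3 every $Q\in\Psi$ lies in $T^*fT+I$ for some $f\in C(M)$. So $TQT^*\in pfp+J\subset A$.

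Let $\mathcal E$ be the closed span of $\mathcal E_0\cup AT\Psi$. It is an $A$–$\Psi$ bimodule with $\mathcal{EE}^*\subset A$ and $\mathcal E^*\mathcal E\subset\Psi$. Both inner products are full:

- The closed span of $\mathcal{EE}^*$ contains $J$ and $ApA$, and $p$ is full modulo $J$.
- The closed span of $\mathcal E^*\mathcal E$ contains $I$ and $(pT)^*(pT)\in1+I$.

So $A$ and $\Psi$ are Morita equivalent. As they are separable, $A\otimes\mathcal K\cong\Psi\otimes\mathcal K$ by [BGR]. Let $G$ be the product of $\mathsf G$ with the pair groupoid of a circle, and pull $\sigma$ back to $G$. Then $C_r^*(G,\sigma)=A\otimes\mathcal K\cong\Psi\otimes\mathcal K$.

Fourier decomposition along $\mathbb T$ gives
$$C_r^*(G\times_\sigma\mathbb T)\cong\bigoplus_{n\in\mathbb Z}C_r^*(G,\sigma^n)$$
(see [BaH]), which proves the assertion on direct summands.

For $\Gamma=Y\times Y$, the groupoids $G_W$ and $E$ are both amenable, so the full and reduced algebras agree by the five lemma. In this case $\Psi\otimes\mathcal K\cong\mathcal G$ by [AMMS, Theorem 1]. This proves Theorem A. ∎

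## 3. Proof of Theorem B

We call a representation of a group $H$ *tempered* if it factors through $C_r^*(H)$. If $N$ is a closed amenable normal subgroup, then $C_r^*(H/N)$ is a quotient of $C_r^*(H)$. For a type I algebra, an irreducible representation is a closed point of the spectrum exactly when its image consists of compact operators.

### 3.1. Two lemmas on Lie groups

Let $H$ be a second countable Lie group, possibly disconnected. Let $\mathfrak s$ be the quotient of its Lie algebra by the radical, and let $N=\ker(H\to\operatorname{Aut}\mathfrak s)$.

**Lemma 3.1.** *Suppose $C_r^*(H)$ is type I. Then $N$ is amenable, and there is a closed subgroup $P$ such that the quasi-regular representation $\operatorname{Ind}_P^H1$ is tempered and irreducible.*

*Proof.* The group $N_0=N\cap H^0$ is solvable, so $C_r^*(H/N_0)$ is type I. The product $(H^0/N_0)\times(N/N_0)$ is an open subgroup of $H/N_0$. Hence $C_r^*(H^0/N_0)\otimes C_r^*(N/N_0)$ is type I, and so is $C_r^*(N/N_0)$. A discrete group with nuclear reduced algebra is amenable [L]. Thus $N/N_0$ and $N$ are amenable.

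The group $H/N$ is open in $\operatorname{Aut}\mathfrak s$, so it has finitely many components. Let $P\subset H$ be the stabilizer of a minimal parabolic subalgebra of $\mathfrak s$; if $\mathfrak s$ is compact or zero, then $P=H$. The group $P$ is amenable, so $\operatorname{Ind}_P^H1$ is tempered. Its restriction to $H^0$ is a spherical unitary principal series representation of $\operatorname{Int}\mathfrak s$. Such representations are irreducible [Ko]. ∎

**Lemma 3.2.** *Suppose $C_r^*(H)$ is type I, and its spectrum is quasi-compact with at most one non-closed point. Then $H$ is discrete.*

*Proof.* The hypotheses pass to quotients of $H$ by closed amenable normal subgroups.

Suppose first that $\mathfrak s\ne0$, and put $Q=H/N$. The functions $\pi\mapsto\|\pi(f)\|$ are lower semicontinuous. By quasi-compactness, some finite sum $f=\sum f_i^**f_i\in C_c^\infty(Q)$ satisfies $\|\pi(f)\|\ge1$ for every tempered irreducible $\pi$.

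The Casimir operator $\Delta$ of the Killing form acts in $\pi$ by a scalar $c_\pi$, and
$$|c_\pi|\le\|\pi(\Delta f)\|\le\|\Delta f\|_{L^1}.$$
Decomposing the regular representation into irreducibles shows that $\Delta$ is bounded on $L^2(Q)$. This is impossible for a differential operator of order two.

So $\mathfrak s=0$, and $H=N$ is amenable. Suppose $H^0\ne1$, and put $Q=H/\overline{[H^0,H^0]}$. Since $H^0$ is solvable, $V=Q^0$ is a nontrivial connected abelian group, open in $Q$. We have $\widehat V=\mathbb R^a\times\mathbb Z^b$ and $C_0(\widehat V)\subset C^*(Q)$.

Extend $\chi\in\widehat V$ to a pure state of $C^*(Q)$. The resulting irreducible representation $\pi_\chi$ restricts to $V$ as a direct sum of characters, and the characters that occur form exactly the countable orbit $Q\chi$.

The open sets $\{\pi:\pi(\psi)\ne0\}$, for $\psi\in C_c(\widehat V)$, cover the spectrum. Hence some compact set $C\subset\widehat V$ meets every orbit. Applying this to $k\chi$ shows that $Q\chi$ meets $k^{-1}C\subset\mathbb R^{a+b}$ for every $k\ge1$. So every nonzero orbit accumulates at 0.

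In particular $\widehat V$ is not discrete, so there are uncountably many orbits. For $\chi\ne0$ and $\psi(0)\ne0$, the operator $\pi_\chi(\psi)$ is not compact. This gives infinitely many non-closed points, a contradiction. ∎

### 3.2. Orbits

The hypotheses of Theorem B are Morita invariant. So assume, for a contradiction, that $A$ equals $C^*(G)$ or $C_r^*(G)$ for a Lie groupoid $G\rightrightarrows M$.

Fix $x\in M$ with isotropy group $H$. Give its orbit $O$ the manifold topology of $G_x/H$, and let $G_O=(G_x\times G_x)/H$ be the gauge groupoid. As a set, $G_O$ is $t^{-1}(O)$. We will use the following fact.

$(*)$ *For compact $C\subset O$, the topologies of $G$ and $G_O$ agree on $t^{-1}(C)$.*

Indeed, $C$ has the same topology in $O$ and in $M$. If $\kappa$ is a local section of $G_x\to O$, then the inverse of $G_O\to G$ is given locally by the continuous map $\gamma\mapsto[\kappa(t\gamma),\gamma^{-1}\kappa(t\gamma)]$.

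A unitary representation $\pi$ of $H$ on a space $V_\pi$ induces a representation $\operatorname{Ind}\pi$ of $C^*(G)$ on $L^2(O;G_x\times_HV_\pi)$. Induction preserves weak containment. It sends the regular representation of $H$ to the regular representation $\lambda_x$ on $L^2(G_x)$. So $\operatorname{Ind}\pi$ is a representation of $A$ whenever $\pi$ is tempered.

Representations induced from different orbits are inequivalent. This is because the spectral measures of the multipliers $C_0(M)$ are carried by disjoint Borel sets.

**Lemma 3.3.** *Induction is bijective on spaces of intertwiners. Consequently it preserves irreducibility, and $C_r^*(H)$ is type I.*

*Proof.* An intertwiner between $\operatorname{Ind}\pi$ and $\operatorname{Ind}\pi'$ intertwines $C_0(M)$, and hence all bounded Borel functions on $M$. These include $C_c(O)$. By $(*)$, a partition of unity and Tietze's theorem, the functions $(\psi\circ t)f$ with $\psi\in C_c(O)$ and $f\in C_c(G)$ span $C_c(G_O)$. So the operator intertwines the representations of $G_O$. Since $G_O$ is equivalent to $H$, the imprimitivity theorem [MRW] shows that it comes from a unique intertwiner of $\pi$ and $\pi'$.

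If two tempered irreducible representations of $H$ have the same kernel, so do their induced representations. These are irreducible, hence equivalent because $A$ is type I. So the original representations are equivalent. By Glimm's theorem, $C_r^*(H)$ is type I. ∎

Call an orbit *proper* if the inclusion $O\to M$ is a proper map.

**Lemma 3.4.** *At most one orbit is not proper.*

*Proof.* Take $P\subset H$ as in Lemma 3.1. By Lemma 3.3, the representation $\varrho=\operatorname{Ind}(\operatorname{Ind}_P^H1)$ of $A$ on $L^2(G_x/P)$ is irreducible. It suffices to show that $\varrho$ is the non-closed point whenever $O$ is not proper.

Suppose $x_k\in O$ leaves every compact subset of $O$ and converges in $M$ to $y$. Choose a continuous $f\ge0$ with $f(y)>0$, having compact support $S$ in a Hausdorff open subset of $G$. Put $\xi_k=f|_{G_{x_k}}$, and regard it as a vector of $L^2(G_x)$ by right translation.

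The norms $\|\xi_k\|$ are bounded. The norms of
$$\lambda_x(f^*)\xi_k=(f^**f)|_{G_{x_k}}$$
are bounded below for large $k$, since $f^**f$ exceeds a positive constant near $y$.

If $C\subset O$ is compact, then $s(S\cap t^{-1}(C))$ is compact in $O$ by $(*)$. So $\xi_k$ vanishes over $C$ for large $k$.

We now use Herz's majorization argument [H]. By induction in stages, $\lambda_x$ is induced from the regular representation of $P$. Its vectors are thus $L^2$-sections of a $G$-equivariant Hilbert bundle over $G_x/P$. The pointwise norm $|\xi_k|$ belongs to $L^2(G_x/P)$ and has the same norm as $\xi_k$. Since $f^*\ge0$, the triangle inequality gives
$$|\lambda_x(f^*)\xi_k|\le\varrho(f^*)|\xi_k| .$$
The vectors $|\xi_k|$ tend weakly to zero, while $\|\varrho(f^*)|\xi_k|\|$ stays bounded below. So $\varrho(f^*)$ is not compact. ∎

### 3.3. Conclusion

If $O$ is proper, then by $(*)$ restriction maps $C_c(G)$ onto $C_c(G_O)$. Thus $\lambda_x(A)=C_r^*(G_O)$ is a quotient of $A$ that is Morita equivalent to $C_r^*(H)$. By Lemma 3.2, **every proper orbit has discrete isotropy.**

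Since its spectrum has a dense point, $A$ is prime. Two disjoint nonempty invariant open subsets of $M$ would give orthogonal nonzero ideals. So the saturation of every nonempty open set is dense. Using a countable base, we see that the points with dense orbit form a comeagre set.

Suppose some dense orbit is proper. Then it equals $M$, and $A$ is Morita equivalent to the full or reduced algebra of a discrete group $H$ with $C_r^*(H)$ type I. Such a group is amenable [L], and hence virtually abelian by Thoma's theorem [T]. All points of the spectrum are then closed, a contradiction.

By Lemma 3.4 there is therefore exactly one dense orbit $O_0$, and it is not proper. It is comeagre and $\sigma$-compact, so it has nonempty interior. Hence
$$\dim M=\dim O_0\le\dim G-\dim M .$$
We cannot have $O_0=M$, since a bijective immersion between manifolds of equal dimension is a homeomorphism, and so is proper.

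Let $O$ be another orbit. It is proper, so it has discrete isotropy. Therefore
$$\dim O=\dim G-\dim M\ge\dim M .$$
So $O$ has nonempty interior and meets $O_0$. This contradiction proves Theorem B. ∎

**Remark.** Smoothness is needed in Theorem B. For $Y=\mathbb T^m$, Fourier series give $\Psi^*(Y\times Y)\cong C(\mathbb Z^m\cup S^{m-1})\rtimes\mathbb Z^m$, the algebra of a topological groupoid.

## 4. Proof of Theorem C

We use the following facts from [MNS, §1.3 and Theorems 5 and 6] and [AMMS].

**(F1)** The ideal $\mathcal G$ is stable, and $\mathcal A/\mathcal G=C(\Omega)$. Here $\Omega$ is obtained from $S^*X$ by identifying the two unit conormals $\pm\nu$ over each boundary point. We call the resulting points *poles*.

**(F2)** The boundary symbol is a pointwise norm-continuous family of representations $\pi_z$, $z\in S^*Y$. It maps $\mathcal G$ onto $C(S^*Y,\mathcal K)$ with kernel $\mathcal K$. Hence the infinite-dimensional irreducible representations of $\mathcal A$ are the identity representation and the $\pi_z$.

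**(F3)** The algebra $\pi_z(\mathcal A)$ is the Toeplitz algebra, so it contains a Fredholm operator of nonzero index. Its quotient by the compacts is given by restricting the principal symbol to the circle
$$C_z=\{z\cos\theta+\nu\sin\theta:|\theta|\le\pi/2\}\subset\Omega .$$

The circles $C_z$ vary continuously with $z$. The circles $C_z$ and $C_{-z}$ meet exactly at a pole. A point that is not a pole lies on at most one circle.

Suppose $\mathcal A=C_r^*(G,\Sigma)$. By the unitality criterion of [BGP2, Appendix], a twisted groupoid algebra is unital only if $G$ is étale with compact unit space $M$, and we may then use counting measures. So $C(M)\subset\mathcal A$.

A *monomial* is a section of the line bundle of $\Sigma$ with compact support in an open bisection. Monomials span a dense subalgebra, and $f^*f\in C(M)$ for every monomial $f$. Call $b\in M$ *fixed* if its orbit is $\{b\}$. If $b$ is not fixed, there is a monomial $f$ with $f^2=0$ and $f^*f(b)=1$. We write $H_b$ for the isotropy group at $b$.

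**Step 1: characters.** If $b$ is fixed, the image $\lambda_b(\mathcal A)$ of the regular representation is a reduced twisted algebra of $H_b$. It has a faithful tracial state. A bounded trace vanishes on a stable algebra, so $\lambda_b(\mathcal A)$ is commutative by (F1). Thus $H_b$ and its extension $\Sigma|_{H_b}$ are abelian.

Suppose a representation $\pi$ satisfies $\pi(d)=d(b)1$ for all $d\in C(M)$. Then $\|\pi(f)\|^2=f^*f(b)$ for every monomial $f$. Applying this to $f$ and $f^*$ shows that $b$ is fixed. It also shows that $\pi(f)$ depends only on $f|_{H_b}$ for compactly supported $f$. Since $H_b$ is amenable, $\pi$ factors through the commutative algebra $\lambda_b(\mathcal A)$.

Consequently $\Omega$ is the disjoint union of the spectra $\Omega_b$ of $\lambda_b(\mathcal A)$, taken over the fixed points $b$. The compact group $\widehat{H_b}$ acts freely and transitively on $\Omega_b$. If $f$ is a monomial with $f(h)\ne0$ for some $h\in H_b$, the action is given by $(\theta\chi)(f)=\theta(h)\chi(f)$.

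**Step 2: each $\pi_z$ lives on an orbit.** Given a representation, let $\mathcal H_y$ be the eigenspace of $C(M)$ at $y\in M$. A monomial $f$ with $f(\gamma)\ne0$ maps $\mathcal H_{s(\gamma)}$ isomorphically onto $\mathcal H_{t(\gamma)}$. It annihilates $\mathcal H_y$ if it vanishes on $G_y$. So an irreducible representation with some $\mathcal H_x\ne0$ acts on $\bigoplus_{y\in O}\mathcal H_y$, where $O$ is the orbit of $x$. We then say that it *lives on* $O$.

Suppose $\pi_z$ annihilated every square-zero monomial. A commutator $[d,f]$, with $d\in C(M)$ and $f$ a monomial, vanishes on the isotropy. It is therefore a norm limit of sums of square-zero monomials. So $\pi_z(C(M))$ would be central, hence scalar. By Step 1, $\pi_z(\mathcal A)$ would then be commutative, which is false.

Thus $\pi_z(f)\ne0$ for some monomial with $f^2=0$. Every square-zero element of the Toeplitz algebra is compact, so $\pi_z(f^*f)$ is a nonzero compact element of $\pi_z(C(M))$. It follows that $\pi_z$ lives on an orbit $O_z$, with finite-dimensional spaces $\mathcal H_y$. In particular $O_z$ is infinite.

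**Step 3: the circles are cosets.** The next lemma is related to the theorem of Kopsacheilis and Sibbel that Cartan subalgebras of the Toeplitz algebra have spectrum $\mathbb N\cup\{\infty\}$ [KS].

**Lemma 4.1.** *Let $O=O_z$. There are a fixed point $b\in\overline O$ and a closed connected subgroup $D\subset\widehat{H_b}$ such that $C_{z'}$ is a $D$-orbit in $\Omega_b$ whenever $O_{z'}=O$.*

*Proof.* Choose a compactly supported section $f$ such that $\pi_z(f)$ is Fredholm of nonzero index. Choose a compact set $S=S^{-1}$ containing its support. Form a graph on $O$ by joining $s(\gamma)$ to $t(\gamma)$ for $\gamma\in S$.

If all components were finite, $\pi_z(f)$ would be a direct sum of finite square matrices and would have index zero. So there is an infinite component $O'$. Fix a free ultrafilter $\omega$ on $O'$, and let $b=\lim_\omega y\in M$.

Suppose $O_{z'}=O$. Choose unit vectors $e_y\in\mathcal H_y$ in the space of $\pi_{z'}$, and define a state by
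$$\varphi(a)=\lim_\omega\langle\pi_{z'}(a)e_y,e_y\rangle .$$
It vanishes when $\pi_{z'}(a)$ is compact, and it restricts to evaluation at $b$ on $C(M)$. By (F3) and Step 1, the point $b$ is fixed and $\varphi$ is given by a probability measure $\mu$ on $C_{z'}\cap\Omega_b$.

For each $h\in H_b$ choose an open bisection through $h$. It defines a map $y\mapsto hy$ near $b$, and $(hh')y=h(h'y)$ near $b$. Consider the subgroup
$$L=\{h\in H_b:hy=y\text{ for }\omega\text{-almost all }y\}.$$
It does not depend on $z'$.

We claim that $H_b/L$ is not a torsion group. Otherwise the finite set $S\cap H_b$ generates a finite subgroup of the abelian group $H_b/L$. Let $h_1=1,\dots,h_k$ represent its elements. By compactness, every arrow of $S$ with source near $b$ lies in one of the chosen bisections through $S\cap H_b$.

For each $g\in S\cap H_b$ and each $i$, we have $gh_i\in h_jL$ for some $j$. So $g(h_iy)=h_jy$ for $\omega$-almost all $y$. Thus, for almost all $y$, the finite set $\{h_1y,\dots,h_ky\}$ contains $y$ and is closed under adjacency. This contradicts $y\in O'$, and proves the claim.

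By Pontryagin duality, the identity component $D$ of $L^\perp\subset\widehat{H_b}$ is nontrivial.

The measure $\mu$ is $L^\perp$-invariant, as we check on a monomial $f$. If $f$ vanishes on $H_b$, then it vanishes on $\Omega_b$. Otherwise $f(h)\ne0$ for a unique $h\in H_b$, and translation by $\theta\in L^\perp$ multiplies $\varphi(f)$ by $\theta(h)$. If $h\in L$, then $\theta(h)=1$. If $h\notin L$, then $\pi_{z'}(f)e_y\perp e_y$ for almost all $y$, so $\varphi(f)=0$.

Hence the support of $\mu$, and therefore $C_{z'}$, contains a $D$-orbit. This orbit is compact, connected, homogeneous, and not a point. The only such subset of a circle is the whole circle. ∎

**Step 4: the contradiction.** Fix $z$, take $O,b,D$ as in Lemma 4.1, and put $Z=\{z':O_{z'}=O\}$. By Lemma 4.1 applied to $-z$, the circle $C_{-z}$ lies in a single set $\Omega_{b'}$. It meets $C_z$, so $C_{-z}\subset\Omega_b$.

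Fix $x\in O$. We first show that the identity representation does not live on $O$. If it did, then $O$ would be dense in $M$, since that representation is faithful. Take a monomial $f$ with $f^2=0$ and $f^*f(x)=1$. As $\pi_z(f^*f)$ is compact, the open set $\{f^*f>1/2\}$ contains only finitely many points of $O$. So $x$ would be isolated in $M$.

Then $e=1_{\{x\}}$ would be a projection in $\mathcal A$. The corner $e\mathcal Ae$ is a reduced twisted algebra of $H_x$, so it has a faithful tracial state. But $\pi_z(e)\ne0$, so $e$ has infinite rank and $e\mathcal Ae\supset e\mathcal Ke\cong\mathcal K$. This is impossible.

The states of $\mathcal A$ extending evaluation at $x$ form a closed face of the state space. Its extreme points are pure states whose representations live on $O$. By (F2) and the preceding argument, these representations are among the $\pi_{z'}$ with $z'\in Z$. The face contains the state of the canonical cyclic vector of $\lambda_x$. The Krein–Milman theorem therefore gives the first inclusion in
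$$\bigcap_{z'\in Z}\ker\pi_{z'}\subset\ker\lambda_x\subset\ker\lambda_b .\tag{5}$$
The second holds because $b\in\overline O$, and $y\mapsto\|\lambda_y(a)\|$ is lower semicontinuous and constant on orbits.

We claim that $-z\in\overline Z$. Suppose not, and let $\chi\in C_{-z}$ be a point other than the pole. Then $\chi$ lies outside the compact set $\bigcup_{z'\in\overline Z}C_{z'}$. Choose $a\in\mathcal A$ with $\chi(a)=1$ whose principal symbol vanishes on that set.

By (F3), $z'\mapsto\pi_{z'}(a)$ is a continuous $\mathcal K$-valued function on $\overline Z$. It extends continuously to $S^*Y$. By (F2), we can subtract an element of $\mathcal G$ from $a$ so that this function vanishes on $\overline Z$. Now (5) gives $\lambda_b(a)=0$. Since $\chi\in\Omega_b$, this contradicts $\chi(a)=1$, and the claim follows.

So $C_{-z}$ is a limit of circles $C_{z'}$ with $z'\in Z$. Each of these is a $D$-orbit in $\Omega_b$, so $C_{-z}$ is $D$-invariant. It meets the $D$-orbit $C_z$, and therefore contains it. But $C_z\cap C_{-z}$ is a single point. This proves Theorem C. ∎
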